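\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}
\title{A Catalan equation for rigid quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zonneveld's formula for the generating
function of rigid quadrangulations with a given base-length, positive or negative.
One local rule describes the rays along a horizontal side. It yields two recursions,
in which only the coefficients $1$ and $2$ occur. These are the positive and the
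negative part of a single Catalan equation, from which the formula is read off.
\end{abstract}

\section{Introduction}

Since Tutte \cite{Tutte}, planar maps have been counted by removing a small part next
to the root and solving the equation that results. How hard this equation is depends
very much on which parameter one follows.

Rigid quadrangulations were introduced by Budd \cite{Budd} as a solvable model of flat
disks, in response to Ferrari's lattice approach to JT gravity \cite{Ferrari}. Budd
counted them through a bijection with colorful quadrangulations, which had been
enumerated by Bousquet-M\'elou and Elvey Price \cite{BE20}. Zonneveld \cite{Zon}
extended the formula to negative base-lengths and proved it bijectively. His proof
classifies six families of minimal submaps, encodes the decomposition by labeled trees,
shifts the labels along a system of paths, and counts the new trees by a substitution in
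a third family of trees.

For positive base-lengths a shorter route is known, as pointed out in \cite{Budd} and
\cite[Section~2.1]{Ang}. Budd's row-by-row exploration, based on three families of
minimal submaps, gives an equation with one catalytic variable, which is solved in
\cite[Section~9.3]{BE25}. On this route upward and downward rays have to be
interleaved. That puts a binomial kernel in the recursion, so that the equation involves
the unknown series at two different arguments.

In this paper we treat both signs together, and find that this is easier than treating
one. The classification of submaps is replaced by one rule (Lemma~\ref{lem:line}). The
resulting recursions combine into a Catalan equation just by expanding a square
(Proposition~\ref{prop:quad}). No trees are needed, no interleavings are counted and the
catalytic variable is never changed.

These two steps are our contribution, and the other ideas are borrowed. Removing the
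first row, and prolonging rays into a glued disk, are due to Budd
\cite[Section~2.1]{Budd}. Counting only the downward rays is due to Zonneveld, and our
recursions are a regrouping of the sum over his allowed signatures. The Catalan equation
is equivalent to the one satisfied by the series $\mathcal M$ of \cite{BE25} at
$\omega=0$, $v=1$, so only its derivation is new. Positive and negative boundary lengths
are also collected in one series by Albenque, Duchi and Schabanel
\cite[Section~5.1]{ADS}, for the related model of quartic Eulerian orientations. No
result of these papers is used below.

\subsection{Rigid quadrangulations}

A \emph{flat quadrangulation} is a rooted planar map whose root face is bounded by a
simple cycle, the \emph{boundary}, and whose other faces and inner vertices all have
degree $4$. Its boundary vertices must have degree $2$, $3$ or $4$, and are then called
\emph{convex corners}, \emph{straight vertices} and \emph{concave corners}. The corners
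divide the boundary into \emph{sides}. A \emph{ray} is a path of inner edges between two
boundary vertices that passes only through inner vertices and goes straight at each of
them.

We view the faces as unit squares. The surface they form is flat and simply connected,
so it can be immersed in the square grid, possibly with overlaps. This gives a meaning
to horizontal, vertical, up and down. It also shows that a straight path of edges or
strip of squares never meets itself, that a horizontal and a vertical path meet at most
once, and that there are four more convex than concave corners. Maximal horizontal and
vertical strips are called \emph{rows} and \emph{columns}. They end in boundary edges.

\subsection{Based rigid quadrangulations}

The \emph{base} is the side containing the root edge, and is drawn horizontally. We
require that both its ends are convex and that the root edge starts at one of them, with
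the root face on its left. Rooting then amounts to choosing the base. The base is
declared to be either \emph{closed} or \emph{open}. The quadrangulation is \emph{rigid}
if each ray is either
\begin{itemize}
\item a \emph{closed ray}, directed from a concave corner to a straight vertex, or
\item an \emph{open ray}, directed from a straight vertex of the base to another
straight vertex. These are allowed only if the base is open.
\end{itemize}
These are the complete based rigid quadrangulations of \cite{Zon}. A closed base with
$p$ edges has \emph{base-length} $p$. An open base with $j\geq0$ open rays has
\emph{base-length} $-j-1$.

A quadrangulation with $n$ convex corners off the base, or equivalently with $2n$
corners, has \emph{weight} $t^n$. Let $F^{(p)}=F^{(p)}(t)$ be the total weight of the
rigid quadrangulations of base-length $p\neq0$, and put $F^{(0)}=t$. Each of the $n-2$
concave corners emits one horizontal and one vertical ray. So for given $n$ and $p$ the
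numbers of rays and of vertices are bounded, and $F^{(p)}\in t\Z[[t]]$. Moreover,
$t^{p+1}$ divides $F^{(p)}$ for $p\geq0$, because a closed base with $p$ edges receives
$p-1\leq n-2$ vertical rays.

\begin{theorem}[{\cite[Theorem~1]{Zon}}]\label{thm:main}
Let $R=R(t)$ be the unique formal power series without constant term such that
\begin{equation}\label{eq:R}
\sum_{n\geq0}\frac1{n+1}\binom{2n}{n}^2R^{n+1}=t.
\end{equation}
Then
\[
F^{(p)}(t)=
\begin{dcases}
\sum_{n\geq p}\frac1{n+1}\binom{2n}{n}\binom{2n-p}{n-p}R^{n+1}&\text{for }p>0,\\
\sum_{n\geq1}\frac1{n+1}\binom{2n}{n}\binom{2n-p-1}{n-p}R^{n+1}&\text{for }p<0.
\end{dcases}
\]
\end{theorem}

\subsection{Sketch of proof and outline}

In Section~\ref{sec:cut} we cut off the row along the base, which leaves at most two
smaller quadrangulations. In Section~\ref{sec:rec} we count these by their downward rays
and obtain one recursion for each sign of $p$. In Section~\ref{sec:enum} the first
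recursion shows that a certain series has no positive powers of $x$, and the second that
it has no negative powers. It is therefore constant, and the constant is $R$.
Section~\ref{sec:outlook} contains closing remarks.

\section{Cutting rigid quadrangulations}\label{sec:cut}

A \emph{piece} is a rigid quadrangulation with an open base. It can be drawn above its
base, as an \emph{upper piece}, or turned by a half-turn, as a \emph{lower piece}. The
squares along the base form its \emph{first row}. The \emph{word} of a row lists, from
left to right, the directions $\up$ or $\dn$ of the vertical rays that cross it. The
word of a piece is that of its first row. By definition,
\begin{itemize}
\item $F^{(j+1)}$ counts the upper pieces with word $\dn^j$, since these have no open
rays and their base can be declared closed;
\item $F^{(-j-1)}$ counts the lower pieces whose word has exactly $j$ letters $\dn$.
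\end{itemize}
In an upper piece, the letters $\up$ do not affect the count.

\begin{lemma}\label{lem:erase}
For each word $w$ with $j$ letters $\dn$, the upper pieces with word $w$ have total
weight $F^{(j+1)}$.
\end{lemma}

\begin{proof}
An open ray has straight ends, so it is flanked by two columns of the same length. Erase
it, merging these columns square by square. Doing so for all open rays leaves an upper
piece with word $\dn^j$. Conversely, in such a piece each of the $j+1$ base edges is the
foot of its own column. Write $w=\up^{m_0}\dn\up^{m_1}\cdots\dn\up^{m_j}$ and split these
columns lengthwise by $m_0,\dots,m_j$ new rays, which are open. The two operations are
mutually inverse, and they change neither the corners nor the endpoints of closed rays.
\end{proof}

A horizontal side $s$ is a \emph{top side} if the adjacent squares lie below it, and a
\emph{bottom side} otherwise. At each concave end, $s$ is prolonged by a horizontal ray.
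The \emph{line} of $s$ consists of $s$ and these zero, one or two rays.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,>=stealth]
\foreach \sx/\sy in {0/1,9/-1}{
\begin{scope}[xshift=\sx cm,yscale=\sy]
\fill[black!8] (0,-1)--(7,-1)--(7,1)--(5,1)--(5,0)--(2,0)--(2,1)--(0,1)--cycle;
\draw[very thick] (0,-1)--(0,1) (7,-1)--(7,1) (2,1)--(2,0)--(5,0)--(5,1);
\draw[dashed] (2,0)--(0,0) (5,0)--(7,0);
\draw[->] (1,-1)--(1,1);
\draw[->] (2,0)--(2,-1);
\draw[->] (3,-1)--(3,0);
\draw[->] (4,-1)--(4,0);
\draw[->] (5,0)--(5,-1);
\draw[->] (6,1)--(6,-1);
\node at (3.5,.35) {$s$};
\node at (1,1.4) {left};
\node at (6,1.4) {right};
\node at (3.5,-1.4) {wide};
\end{scope}}
\end{tikzpicture}
\caption{The rows along the line of a top side and of a bottom side. The boundary is
thick and the horizontal rays are dashed. At a convex end of $s$, the dashed ray and
everything above and below it are missing.}
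\label{fig:line}
\end{figure}

\begin{lemma}\label{lem:line}
Every horizontal edge of a piece lies on exactly one line. Let $s$ be a horizontal side
other than the base, with $k\geq0$ straight vertices. The squares with an edge on its
line form one \emph{wide} row along the whole line and, opposite to it, one
\emph{narrow} row along each of its rays (Figure~\ref{fig:line}). The words
$w,w_\ell,w_r$ of the wide, left and right rows satisfy
\begin{equation}\label{eq:rule}
w=(w_\ell\dn)\,\up^k\,(\dn w_r)\quad\text{for a top side},\qquad
w=(w_\ell\up)\,\dn^k\,(\up w_r)\quad\text{for a bottom side},
\end{equation}
where a bracket is left out if the corresponding end of $s$ is convex.
\end{lemma}

\begin{proof}
Open rays are vertical, so a horizontal ray has exactly one concave end and prolongs
exactly one side. This gives the first claim.

By reflection we may assume that $s$ is a top side. Each end of the line is a convex
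corner or a straight vertex of a vertical side, so the edge going down from it is a
boundary edge. At all other vertices of the line this edge is inner. Hence the squares
below the line form a row. Likewise, the edges going up from a ray of the line are
boundary edges exactly at its two ends, so the squares above it form a row. Finally, a
vertical ray passes through each inner vertex of the line, starts at each concave end of
$s$, and ends at each straight vertex of $s$. This is \eqref{eq:rule}.
\end{proof}

In particular, the first row of a piece $\rr$ is the wide row or a narrow row of exactly
one line other than the base. Cut $\rr$ along the rays of this line. They are disjoint
chords of the disk, so we obtain a \emph{wide}, a \emph{left} and a \emph{right part}.
At a convex end of $s$ we say that the left or right part is \emph{absent}, and give it
weight $t$.

\begin{lemma}\label{lem:cut}
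Cutting is a bijection from upper and lower pieces to triples of parts that are placed
along a top or bottom side as in Figure~\ref{fig:line} and satisfy the following.
\begin{enumerate}
\item One distinguished part is a single row, carrying the word of $\rr$. It lies below
the line if $\rr$ is an upper piece and above it otherwise.
\item The other two parts are pieces with their base on the line, except that a left or
right part may be absent.
\item The three words obey \eqref{eq:rule}.
\end{enumerate}
The weight of $\rr$ is the product of the weights of the two parts in (2).
\end{lemma}

\begin{proof}
The first row is enclosed by the line and the boundary, so it is a part by itself. By
Lemma~\ref{lem:line}, any other part meets the line in a side with convex ends, which we
take as its base. A ray of this part that is directed away from this base, starting on
it, ends at a straight vertex and so is open. Its remaining rays start at concave
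corners, because the open rays of $\rr$ start in the first row. So the part is a piece.
The convex corners of $\rr$ off its base are those of the two parts off their bases,
together with one end of $s$ for each absent part. This gives the weight.

Conversely, given a triple, glue the left and right parts to the stretches of the wide
part that carry $w_\ell$ and $w_r$. The result is a flat quadrangulation in which each
seam is a ray from a concave corner to a straight vertex. By \eqref{eq:rule}, every
vertical ray that meets the line continues across a seam in the same direction, or
starts at a concave end of $s$, or ends at a straight vertex of $s$. So every ray ends
at a straight vertex, and starts at a concave corner or on the new base. We have built a
piece, and cutting it returns the triple.
\end{proof}

\section{Counting downward rays}\label{sec:rec}

Let $L_j$ be the total weight of the lower pieces with $j$ letters $\dn$, where an
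absent part is included for $j=0$. Thus
\[
L_0=t+F^{(-1)},\qquad L_j=F^{(-j-1)}\quad(j\geq1).
\]

\begin{proposition}\label{prop:rec}
For $p\geq1$ and $j\geq0$, with all summation indices non-negative,
\begin{align}
F^{(p)}&=\sum_{a+b=p-1}F^{(a)}F^{(b)}+2\sum_{i,k}L_i\,F^{(p+i+k)},\label{eq:pos}\\
F^{(-j-1)}&=\sum_{i+i'+k=j}L_iL_{i'}+2\sum_{b}F^{(b)}L_{j+1+b}.\label{eq:neg}
\end{align}
\end{proposition}

\begin{proof}
We count the triples of Lemma~\ref{lem:cut}, always choosing first what lies below the
line. The rule \eqref{eq:rule} then prescribes the words above the line, and
Lemma~\ref{lem:erase} counts the pieces that carry them.

For a \emph{top side}, let the wide word have $m$ letters $\dn$. It has exactly one
factorization \eqref{eq:rule} for each pair $a,b\geq0$ with $a+b=m$, where $a$ and $b$
count the letters $\dn$ in the two brackets. Indeed, the left bracket must end with the
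$a$-th $\dn$, or be left out if $a=0$, and symmetrically on the right. The left part is
absent if $a=0$ and otherwise has a prescribed word with $a-1$ letters $\dn$. Either
way, unless it is the first row, it contributes $F^{(a)}$. Likewise the right part
contributes $F^{(b)}$.

For a \emph{bottom side}, let the left and right parts have $i$ and $i'$ letters $\dn$.
Each $k\geq0$ gives one wide word, with $i+i'+k$ letters $\dn$. Unless it is the first
row, the wide part contributes $F^{(i+i'+k+1)}$.

It remains to place the first row. In \eqref{eq:pos} it lies below the line and has the
word $\dn^{p-1}$. It is either the wide part of a top side, so $a+b=p-1$, or one of the
two narrow parts of a bottom side, say $i'=p-1$. These give the two sums.

In \eqref{eq:neg} it lies above the line and takes whichever word is prescribed,
provided that this word has $j$ letters $\dn$. It is either the wide part of a bottom
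side, so $i+i'+k=j$, or one of the two narrow parts of a top side, say $a=j+1$. In the
latter case the wide part is any lower piece with $j+1+b\geq1$ letters $\dn$. These
again give the two sums.
\end{proof}

\section{Enumeration}\label{sec:enum}

We work with power series in $t$ whose coefficients are Laurent series in $x^{-1}$. Put
\[
U=\sum_{a\geq0}F^{(a)}x^a,\qquad
D=\sum_{j\geq0}L_jx^{-j-1},\qquad
S=\frac1{1-x^{-1}}=\sum_{k\geq0}x^{-k},\qquad
Q=U+SD.
\]
The series $U$ belongs to this ring because $t^{a+1}$ divides $F^{(a)}$. Note that
$D-tx^{-1}=\sum_{p<0}F^{(p)}x^p$, and that $U$ has constant term $t$ in $x$. Hence
\begin{equation}\label{eq:coeff}
F^{(p)}=[x^p]\,Q\quad(p\geq0),\qquad
F^{(p)}=[x^p]\,(1-x^{-1})Q\quad(p<0).
\end{equation}

\begin{proposition}\label{prop:quad}
There is a series $R\in t\Z[[t]]$, independent of $x$, such that $Q=RS+xQ^2$.
\end{proposition}

\begin{proof}
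Let $R=(1-x^{-1})(Q-xQ^2)$, which is divisible by $t$. Expanding the square, we can
write it in two ways:
\begin{align*}
R&=(1-x^{-1})\Big[\big(U-xU^2-2xSDU\big)+\big(SD-xS^2D^2\big)\Big],\\
R&=\big(D-tx^{-1}-xSD^2-2xDU\big)+\big(tx^{-1}+(1-x^{-1})U-(x-1)U^2\big).
\end{align*}
In the upper line, $U-xU^2-2xSDU$ has no positive powers of $x$. This is exactly
\eqref{eq:pos}. Neither has $SD-xS^2D^2$, and so $R$ has none.

In the lower line, the first bracket has no negative powers of $x$. This is exactly
\eqref{eq:neg}. Neither has the second, where $tx^{-1}$ cancels, and so $R$ has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equation $Q=RS+xQ^2$ has only one solution divisible by $t$, namely the Catalan
series
\[
Q=\sum_{n\geq0}\frac1{n+1}\binom{2n}{n}\,x^nS^{n+1}R^{n+1}.
\]
For $n\geq p$ the binomial series gives
\[
[x^p]\,x^nS^{n+1}=\binom{2n-p}{n-p},\qquad
[x^p]\,x^nS^{n}=\binom{2n-p-1}{n-p}\quad(n\geq1),
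\]
and both coefficients vanish for $n<p$. Insert this in \eqref{eq:coeff}. For $p=0$ we
get \eqref{eq:R}, since $F^{(0)}=t$, and this identifies $R$. For $p>0$ we get the first
formula of the theorem. For $p<0$ the term $n=0$ of $(1-x^{-1})Q$ is the constant $R$
and does not contribute, so we get the second.
\end{proof}

\section{Outlook}\label{sec:outlook}

\subsubsection*{Comparison with the trees}
The coefficients $[x^p]Q$ are the generating functions of the Q-trees of \cite{Zon}, and
$y^{-1}Q(1/y)$ is the series $\mathcal M(y)$ of \cite{BE25} at $\omega=0$, $v=1$. Our
last step uses subtraction, so it does not replace the tree bijection as a tool for
sampling. Nor does it give the bijection with balanced binary trees asked for in
\cite{BE20,BE25}.

\subsubsection*{Other boundary conditions}
We have not considered the double based quadrangulations of \cite{Zon} or the $k$-fold
bases of \cite{Budd}. Lemma~\ref{lem:line} holds at every horizontal side other than the
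base, so it may be a convenient starting point for those problems too.

\end{document}
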